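# Unitarity for minimal W-algebras from one fermionic identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kac, Möseneder Frajria and Papi classified the unitary highest weight modules of non-extremal weight over minimal W-algebras. We give a short, uniform proof of their theorem inside the free field realization. It uses no determinant formula, no modules over affine Lie superalgebras, no reduction functor and no characters. We also prove their conjecture on extremal weights whenever the weight remains dominant after subtracting the highest weight of $\mathfrak g_{1/2}$.

## 1. Introduction

Let $\mathfrak g$ be one of the Lie superalgebras in the table below, where $a\in\mathbb R\setminus\{0,-1\}$ and $spo(2|4)=D(2,1;1)$. Its even part is $\operatorname{span}(e,x,f)\oplus\mathfrak k$, with $[x,e]=e$, $[x,f]=-f$ and $[e,f]=x$. Its odd part is $U\oplus[f,U]$, where $U=\mathfrak g_{1/2}$ is the $\frac12$-eigenspace of $\operatorname{ad}x$. The invariant form is normalized by $(x|x)=\frac12$, and $h^\vee$ is the dual Coxeter number.

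Fix a triangular decomposition $\mathfrak k=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, with Weyl vector $\rho$. Let $\theta_s$ be the highest roots of the simple ideals of $\mathfrak k$, let $\xi$ be the highest weight of $U$, and put $\chi_s=-\xi(\theta_s^\vee)$.

| $\mathfrak g$ | $\mathfrak k$ | $U$ | $-(\theta_s\vert\theta_s)$ | $h^\vee$ | $M_s$ |
|---|---|---|---|---|---|
| $psl(2\vert2)$ | $sl_2$ | $\mathbb C^2\oplus\mathbb C^2$ | $2$ | $0$ | $-k-1$ |
| $spo(2\vert3)$ | $so_3$ | $\mathbb C^3$ | $\frac12$ | $\frac12$ | $-4k-2$ |
| $spo(2\vert m)$, $m\ge5$ | $so_m$ | $\mathbb C^m$ | $1$ | $2-\frac m2$ | $-2k-1$ |
| $D(2,1;a)$ | $sl_2\oplus sl_2$ | $\mathbb C^2\otimes\mathbb C^2$ | $\frac2{1+a},\ \frac{2a}{1+a}$ | $0$ | $-(1+a)k-1,\ -\frac{1+a}ak-1$ |
| $F(4)$ | $so_7$ | spin | $\frac43$ | $-2$ | $-\frac32k-1$ |
| $G(3)$ | $G_2$ | $\mathbb C^7$ | $\frac32$ | $-\frac32$ | $-\frac43k-1$ |

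Let $k\ne-h^\vee$ be real. The minimal W-algebra $W=W^k_{\min}(\mathfrak g)$ of [KW] is strongly generated by a Virasoro field $L$ and by primary fields $J(X)$, $X\in\mathfrak k$, and $G^{\{v\}}$, $v\in[f,U]$, of weights $1$ and $\frac32$. We write $G(u)=-G^{\{[f,u]\}}$ and $Xu=[X,u]$ for $u\in U$. The $J(X)$ generate the affine algebra $\hat{\mathfrak k}$ with levels $M_s$, and $[J_n(X),G_r(u)]=G_{n+r}(Xu)$.

A highest weight vector of weight $(\nu,\ell)$ has $\mathfrak h$-weight $\nu$ and $L_0$-eigenvalue $\ell$, and is killed by $J_0(\mathfrak n_+)$ and all positive modes. Let $L(\nu,\ell)$ be the irreducible module with such a vector.

The form $u\cdot v=(f|[u,v])$ on $U$ is symmetric, nondegenerate and $\mathfrak k$-invariant. As in [KMP1], let $\phi$ be a conjugate-linear involution of $\mathfrak g$ that fixes $e,x,f$, is compact on $\mathfrak k$, and satisfies $\phi u\cdot u<0$ for $0\ne u\in U$. A module is *unitary* if it has a positive definite $\phi$-invariant Hermitian form. In terms of the generators, invariance means
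$$L_n^*=L_{-n},\qquad J_n(X)^*=-J_{-n}(\phi X),\qquad G_r(u)^*=G_{-r}(\phi u).\tag{1}$$
Put
$$A(\nu)=\frac{(\nu|\nu+2\rho)}{2(k+h^\vee)}+\frac{(\xi|\nu)\big((\xi|\nu)-k-1\big)}{k+h^\vee}.$$

**Theorem 1** (Kac, Möseneder Frajria, Papi [KMP1, Theorems 1.3 and 11.1]). *Let $\nu$ be dominant integral and $\ell\in\mathbb R$.*

*(i) If $L(\nu,\ell)$ is unitary, then $M_s\in\mathbb Z_{\ge0}$ and $\nu(\theta_s^\vee)\le M_s$ for all $s$, and $\ell\ge A(\nu)$. If moreover $\nu$ is extremal, meaning that $\nu(\theta_s^\vee)>M_s+\chi_s$ for some $s$, then $\ell=A(\nu)$.*

*(ii) Suppose that*
$$M_s+\chi_s\in\mathbb Z_{\ge0}\quad\text{and}\quad\nu(\theta_s^\vee)\le M_s+\chi_s\quad\text{for all }s.\tag{H}$$
*Then $L(\nu,\ell)$ is unitary for every $\ell\ge A(\nu)$.*

**Previous work.** The hard part is (ii). In [KMP1] it is proved for large $\ell$ by a generalized Fairlie construction, and then extended by continuity. The difficulty is to show that the form does not degenerate before $\ell$ reaches $A(\nu)$. For this, [KMP1] uses:

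- modules over the affine superalgebra $\hat{\mathfrak g}$, with its determinant formula and Jantzen filtration;
- Arakawa's exactness and irreducibility theorems for quantum reduction [A];
- a long case-by-case estimate of the singular weights;
- a comparison of characters.

I know of no other proof of (ii). Later work treats the Ramond sector [KMP2, KMP4]. The recent paper [KMP5] shows that a conformal vertex algebra with an invariant form and a unitary module is unitary. That gives a short proof for the vacuum module, but not for general $(\nu,\ell)$.

Conjecture 2 of [KMP1] says that the conditions in (i) are sufficient. It is known for $psl(2|2)$ and $spo(2|3)$ [KMP1] and for $D(2,1;a)$ [KMP3], confirming results from the physics literature.

**What is new.** We replace all four ingredients above by one identity for free fermions, formula (14), and a short inequality, Lemma 3. The only substantial inputs are the Kac–Wakimoto free field formulas and the fact that an irreducible highest weight $\hat{\mathfrak k}$-module is unitary exactly when it is integrable [K, §11.7]. Both are also inputs of [KMP1]. The method gives the following case of the conjecture, which appears to be new for $spo(2|m)$ with $m\ge5$, $F(4)$ and $G(3)$.

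**Theorem 2.** *Suppose $M_s\in\mathbb Z_{\ge0}$ and $\nu(\theta_s^\vee)\le M_s$ for all $s$. If $\nu$ is extremal and $\nu-\xi$ is dominant integral, then $L(\nu,A(\nu))$ is unitary.*

**Borrowed ideas.** The case of imaginary $t$ in Section 4 is the Fairlie construction [KR, §3.4], [KMP1]. The deformation to real $t$ is the usual construction of complementary series [KS], and Theorem 2 imitates the passage to the ends of such a series. The operator $D$ in Section 3 was suggested by the operator $\sum_{n>0}a_{-n}L_n$, which links Virasoro singular vectors to the Calogero–Sutherland model [AMOS].

## 2. Preliminaries

### 2.1. The Lie superalgebra

Put $\kappa=-(k+h^\vee)$. On $\mathfrak k$ we use the form $\langle\,,\rangle=-(\,|\,)$. We identify $\mathfrak h^*$ with $\mathfrak h$ by this form and write $|\gamma|^2=\langle\gamma,\gamma\rangle$. The table gives
$$|\xi|^2=\tfrac12,\qquad 2\langle\rho,\xi\rangle=1-h^\vee,\qquad \frac{2\kappa}{|\theta_s|^2}=M_s+\chi_s+\rho(\theta_s^\vee)+1.\tag{2}$$
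It also shows that $\xi+\gamma$ and $\xi-\gamma$ are roots of $\mathfrak k$ for every weight $\gamma\ne\pm\xi$ of $U$.

If all $M_s\ge0$, then $\kappa>0$ and $\langle\,,\rangle$ is positive definite on real weights. For $D(2,1;a)$ this holds because $|\theta_1|^2$ and $|\theta_2|^2$ have sum $2$ and, by (2), the same sign.

For $u,v,w,z\in U$, define $R(u,v)\in\mathfrak k$ by $\langle R(u,v),X\rangle=Xu\cdot v$, and set
$$T(u,v,w,z)=\langle R(u,v),R(w,z)\rangle,\qquad S(u,v,w,z)=\tfrac12\big((u\cdot z)(v\cdot w)-(u\cdot w)(v\cdot z)\big).$$
Invariance of $(\,|\,)$ gives
$$[u,v]=2(u\cdot v)e,\qquad [[f,u],v]=-(u\cdot v)x-R(u,v).\tag{3}$$
So the Jacobi identity $[[[f,u],v],w]+[[[f,u],w],v]=[[f,u],[v,w]]$ reads
$$R(u,v)w+R(u,w)v=(v\cdot w)u-\tfrac12(u\cdot v)w-\tfrac12(u\cdot w)v.$$
This says that $T-S$ is skew in its two middle arguments. It is also skew in the first two and in the last two. Hence
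$$C:=T-S\ \text{ is alternating.}\tag{4}$$
Note also that the cyclic sum of $S$ over its last three arguments is zero.

Choose a basis $u_b$ of $U$, of weights $\gamma_b$, and an involution $b\mapsto\bar b$ of the indices, so that the dual basis is $u^b=u_{\bar b}=-\phi u_b$.

The letters $i,j,p,q$ denote pairs $(b,r)$ with $r\in\frac12+\mathbb Z$. For $i=(b,r)$ and $n\in\mathbb Z$, put
$$u_i=u_b,\qquad\gamma_i=\gamma_b,\qquad r_i=r,\qquad\bar i=(\bar b,-r),\qquad i+n=(b,r+n).$$
Let $R_{ij}\in\hat{\mathfrak k}$ be the $(r_i+r_j)$-th mode of $R(u_i,u_j)$. It has weight $\gamma_i+\gamma_j$. Put $T_{ijpq}=T(u_i,u_j,u_p,u_q)$ if $r_i+r_j+r_p+r_q=0$, and $T_{ijpq}=0$ otherwise. Define $S_{ijpq}$ and $C_{ijpq}$ in the same way.

### 2.2. Fock modules

Take three mutually commuting systems: $\hat{\mathfrak k}$-currents $K(X)$ of levels $M_s+\chi_s$, a boson $x=K(x)$, and fermions $\psi(u)$, with
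$$[x_n,x_{n'}]=-\tfrac{\kappa n}2\,\delta_{n+n',0},\qquad[\psi_r(u),\psi_{r'}(v)]_+=(u\cdot v)\,\delta_{r+r',0}.$$
Kac and Wakimoto [KW, Theorem 5.2] showed that the following formulas define a homomorphism from $W$ to the vertex algebra of these fields:
$$\begin{aligned}
J(X)&\mapsto K(X)+\sigma(X),\qquad \sigma(X)=\tfrac12\sum_b{:}\psi(u^b)\psi([u_b,X]){:},\\
G^{\{v\}}&\mapsto\sum_bK([v,u_b])\psi(u^b)-(k+1)\sum_b(v|u_b)\,\partial\psi(u^b)+\tfrac13\sum_{b,c}{:}\psi(u^b)\psi(u^c)\psi([u_c,[u_b,v]]){:},\\
L&\mapsto-\kappa^{-1}\big({:}xx{:}+(k+1)\partial x\big)+L'.
\end{aligned}$$
Here $L'$ is the sum of the Sugawara field of $K$ and the standard Virasoro field of $\psi$.

Let $V$ be the irreducible $K$-module with highest weight vector $v_\nu$ of weight $\nu$. Let $B=\mathbb C[x_{-1},x_{-2},\dots]$, and let $F$ be the fermionic Fock space, with vacuum $|0\rangle$. For $t\in\mathbb C$, let $\mathcal F_t$ be the $W$-module $B\otimes V\otimes F$ on which $x_0=t+\frac{k+1}2$. The underlying space does not depend on $t$, and each degree is finite-dimensional.

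Write $G_i=G_{r_i}(u_i)$, $\psi_i=\psi_{r_i}(u_i)$ and $\psi^i=\psi_{\bar i}$. Let ${:}\ {:}_0$ denote normal ordering of modes with respect to $|0\rangle$. Using (3) and $\sum_c{:}\psi(u^c)\psi(u_c){:}=0$, the formulas become
$$\begin{aligned}
\sigma(R_{ij})&=-\tfrac12\sum_{p,q}T_{ijpq}\,{:}\psi^p\psi^q{:}_0,\\
G_i&=\big(t-(k+1)r_i\big)\psi_i+\sum_{n\ne0}x_n\psi_{i-n}+\sum_j\psi^jK(R_{ij})-\tfrac13\sum_{j,p,q}T_{ijpq}\,{:}\psi^j\psi^p\psi^q{:}_0,\\
L_n&=\kappa^{-1}\big((k+1)n-2t\big)x_n-\kappa^{-1}\sum_{n'\ne0,n}x_{n'}x_{n-n'}+L'_n\qquad(n\ne0).
\end{aligned}\tag{5}$$
All such sums, here and below, are finite on each vector.

The vector $v_0=1\otimes v_\nu\otimes|0\rangle$ is a highest weight vector of weight $(\nu,\ell(t))$, where
$$\ell(t)=\frac{\langle\nu,\nu+2\rho\rangle}{2\kappa}+\frac{(k+1)^2-4t^2}{4\kappa}=A(\nu)+\frac{\tau^2-t^2}\kappa\tag{6}$$
and
$$\tau:=-\frac{k+1}2-\langle\nu,\xi\rangle=\frac\kappa2-\langle\nu+\rho,\xi\rangle.$$

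Let $\mathcal A$ be the tensor algebra on the modes of $L,J,G$, with the anti-involution (1). Write $Z_t$ for the action of $Z\in\mathcal A$ on $\mathcal F_t$.

Under (H), the module $V$ is integrable and $\kappa>0$. Hence $B\otimes V\otimes F$ has an inner product $(\,,)$, conjugate-linear in the first argument and independent of $t$, such that $\|v_0\|=1$ and
$$x_n^*=-x_{-n}\ \ (n\ne0),\qquad K_n(X)^*=-K_{-n}(\phi X),\qquad\psi_i^*=\psi^i.$$
Then $\sigma_n(X)^*=-\sigma_{-n}(\phi X)$ and $K(R_{ij})^*=-K(R_{\bar i\bar j})$. Also $\overline{T_{ijpq}}=T_{\bar i\bar j\bar p\bar q}$, and $G_i^*=-G_{\bar i}$ in $\mathcal A$. Taking adjoints in (5) and (6) term by term gives
$$(Z_t)^*=(Z^*)_{-\bar t}.\tag{7}$$

## 3. Singular vectors

In this section we assume (H). By (2),
$$0<\langle\nu+\rho,\alpha\rangle<\kappa\quad\text{for every positive root }\alpha\text{ of }\mathfrak k.\tag{8}$$
Put
$$\lambda_i=\kappa r_i+\langle\nu+\rho,\gamma_i\rangle.$$
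Then $\lambda_{\bar i}=-\lambda_i$, and $T_{ijpq}=S_{ijpq}=0$ unless $\lambda_i+\lambda_j+\lambda_p+\lambda_q=0$. Let $\hat{\mathfrak n}_\pm$ be the standard positive and negative parts of $\hat{\mathfrak k}$. By (8),
$$R_{ij}\in\hat{\mathfrak n}_\pm\ \text{ if }\pm(\lambda_i+\lambda_j)>0,\qquad R_{ij}=\delta_{j,\bar i}\,\gamma_i\in\mathfrak h\ \text{ if }\lambda_i+\lambda_j=0.\tag{9}$$

**Lemma 3.** *For all $i$ we have $|\lambda_i|\ge|\tau|$.*

*Proof.* Put $\beta=\langle\nu+\rho,\xi\rangle$ and $\beta'=|\langle\nu+\rho,\gamma_i\rangle|$, so that $\tau=\frac\kappa2-\beta$ and $\beta'\le\beta$.

If $\gamma_i\ne\pm\xi$, then $\xi\pm\gamma_i$ are roots, so $\beta+\beta'<\kappa$ by (8). Hence $|\lambda_i|\ge\frac\kappa2-\beta'\ge|\frac\kappa2-\beta|$.

If $\gamma_i=\pm\xi$, then $|\lambda_i|$ is the distance from $\beta$ to a point of $\kappa(\frac12+\mathbb Z)$. Since $2\xi$ is a root or a sum of two roots, $0<\beta<\kappa$. So the nearest such point is $\frac\kappa2$. ∎

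Assume now that $\tau\ne0$, and put $P=\{i:\lambda_i>0\}$. Exactly one of $i,\bar i$ lies in $P$. There are integers $\epsilon_b=-\epsilon_{\bar b}$ such that
$$(b,r)\in P\iff r+\epsilon_b>0.$$
We write $\epsilon_i=\epsilon_b$ for $i=(b,r)$. When $\tau>0$, all $\epsilon_b$ are zero.

The set $P$ differs from $\{i:r_i>0\}$ in finitely many elements. So $F$ has a vector $\Omega$ killed by the $\psi_i$, $i\in P$, and $F$ is the exterior algebra on the $\psi^i$, $i\in P$, applied to $\Omega$. From now on ${:}\ {:}$ denotes normal ordering with respect to $\Omega$.

Call $v\in\mathcal F_t$ *singular* if it is killed by $J(\hat{\mathfrak n}_+)$ and by all $G_i$ with $i\in P$. Consider the diagonalizable operator
$$H=\kappa(L_0-\ell(t))-J_0(\nu+\rho).$$
Its spectrum is real. Its minimum is attained at $v_*=1\otimes v_\nu\otimes\Omega$, because the operators $x_{-n}$ ($n>0$), $K(\hat{\mathfrak n}_-)$ and $\psi^i$ ($i\in P$) raise $H$ and generate $\mathcal F_t$ from $v_*$. The $G_i$ with $i\in P$ and the root vectors in $J(\hat{\mathfrak n}_+)$ all lower $H$ by at least a fixed positive amount. Therefore $v_*$ is singular, and every nonzero submodule contains a nonzero singular vector.

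**Proposition 4.** *If $t$ is real and $|t|<|\tau|$, then every singular vector of $\mathcal F_t$ is a multiple of $v_*$.*

*Proof.* **Step 1: eliminating the currents.** Let $\pi:B\otimes V\otimes F\to B\otimes F$ take the coefficient of $v_\nu$. Let $v$ be singular and put $w=\pi v$. For $Y\in\hat{\mathfrak n}_+$ we have $K(Y)v=-\sigma(Y)v$. Since $K$ and $\sigma$ commute,
$$\pi K(Y_1)\cdots K(Y_n)v=(-1)^n\sigma(Y_n)\cdots\sigma(Y_1)w\qquad(Y_1,\dots,Y_n\in\hat{\mathfrak n}_+).$$
If $w=0$, this makes $v$ orthogonal to everything, since $K(\hat{\mathfrak n}_-)$ generates $V$ from $v_\nu$. Thus $\pi$ is injective on singular vectors, and it suffices to prove that $w\in\mathbb C(1\otimes\Omega)$.

Apply $\pi$ to $G_iv=0$ for $i\in P$, and use (5), (9) and $\pi K(\hat{\mathfrak n}_-)=0$. We obtain $\widetilde G_iw=0$, where
$$\begin{aligned}
\widetilde G_i={}&\big(t-(k+1)r_i+\langle\nu,\gamma_i\rangle\big)\psi_i+\sum_{n\ne0}x_n\psi_{i-n}\\
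&+\tfrac12\sum_{j,p,q}\mathbf 1_{\lambda_i+\lambda_j>0}\,T_{ijpq}\,\psi^j\psi^p\psi^q-\tfrac13\sum_{j,p,q}T_{ijpq}\,{:}\psi^j\psi^p\psi^q{:}_0 .
\end{aligned}\tag{10}$$
In the first cubic sum $\lambda_p+\lambda_q<0$, so $\psi^p$ and $\psi^q$ anticommute. In the second, $T$ may be replaced by $C$.

**Step 2: normal ordering.** We claim that for $i\in P$,
$$\begin{aligned}
\widetilde G_i={}&\Big(t+\lambda_i+\tfrac12\big(r_i+\epsilon_i-|\gamma_i|^2\big)\Big)\psi_i+\sum_{n\ne0}x_n\psi_{i-n}\\
&+\tfrac12\sum_{j,p,q}\big(\mathbf 1_{\lambda_i+\lambda_j>0}-\tfrac23\big)T_{ijpq}\,{:}\psi^j\psi^p\psi^q{:} .
\end{aligned}\tag{11}$$
By Wick's theorem, reordering the two cubic sums in (10) produces the linear terms
$$\sum_{j:\ 0<\lambda_j<\lambda_i}\ \sum_qT_{i\bar jjq}\psi^q\ -\ \sum_j\big(\mathbf 1_{\lambda_j>0}-\mathbf 1_{r_j>0}\big)\sum_qC_{i\bar jjq}\psi^q.\tag{12}$$
Let $i=(b,r)$ and put $y_c=R(u_b,u^c)u_c\in U$. For $j=(c,r')$ the definitions give
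$$\sum_qT_{i\bar jjq}\psi^q=\psi_r(y_c),\qquad\sum_qC_{i\bar jjq}\psi^q=\psi_r(y_c)-\tfrac12(1-\delta_{c,\bar b})\psi_i.$$
If $y_c\ne0$, then $\gamma_b-\gamma_c$ is a root or zero. By (8), the number of $r'$ with $0<\lambda_{(c,r')}<\lambda_i$ is then
$$r-\tfrac12+\epsilon_c+\mathbf 1_{\gamma_b-\gamma_c>0},$$
where $\gamma_b-\gamma_c>0$ means that this weight is a positive root. In the second sum of (12), the factors $\mathbf 1_{\lambda_j>0}-\mathbf 1_{r_j>0}$ with fixed $c$ add up to $\epsilon_c$. So the terms $\epsilon_c\psi_r(y_c)$ cancel. Since $\sum_c\epsilon_c=0$, expression (12) equals $\psi_r(y)$, where
$$y=(r-\tfrac12)\sum_cy_c+\sum_{c:\ \gamma_b-\gamma_c>0}y_c+\tfrac12\epsilon_bu_b.$$

For dual bases $X_\mu,X^\mu$ of $\mathfrak k$ we have $y_c=\sum_\mu(X_\mu u_b\cdot u^c)X^\mu u_c$. The Casimir operator $\sum_\mu X^\mu X_\mu$ acts on $U$ by $\zeta=\langle\xi,\xi+2\rho\rangle=\frac32-h^\vee$. Taking root vectors with $\langle X_\alpha,X_{-\alpha}\rangle=1$, we get
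$$\sum_cy_c=\zeta u_b,\qquad\sum_{c:\ \gamma_b-\gamma_c>0}y_c=\sum_{\alpha>0}X_\alpha X_{-\alpha}u_b=\Big(\tfrac12\zeta-\tfrac12|\gamma_b|^2+\langle\rho,\gamma_b\rangle\Big)u_b.$$
Hence $y=\big(r\zeta+\langle\rho,\gamma_b\rangle+\frac12(\epsilon_b-|\gamma_b|^2)\big)u_b$. Since $\zeta-(k+1)=\kappa+\frac12$, this proves (11).

**Step 3: the identity.** For $i\in P$ let $N_i=\psi^i\psi_i$. These are commuting orthogonal projections. Put
$$N=\sum_{i\in P}N_i,\qquad|\Gamma|^2=\sum_{i,j\in P}\langle\gamma_i,\gamma_j\rangle N_iN_j,\qquad E_n=\sum_{i:\ i,\,i+n\in P}\psi^i\psi_{i+n},$$
so that $E_0=N$ and $E_n^*=E_{-n}$. The operator
$$D=\sum_{i\in P}\psi^i\,\widetilde G_i\tag{13}$$
kills $w$. We claim that
$$\boxed{\,D=\sum_{i\in P}(t+\lambda_i)N_i+\Big(\tfrac14N^2-\tfrac12|\Gamma|^2\Big)+\tfrac12\sum_{n>0}E_n^*E_n+\sum_{n\ne0}x_nE_{-n}+D',\,}\tag{14}$$
where $D'$ lowers $N$ by $2$.

First consider the coefficient $\sum_{i\in P}\psi^i\psi_{i-n}$ of $x_n$. Its terms with $i-n\in P$ add up to $E_{-n}$. The other terms are $\psi^i\psi^{\bar i+n}$ with $i,\bar i+n\in P$. They cancel under the involution $i\mapsto\bar i+n$.

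Next consider the quartic part of $D$,
$$Q=\tfrac12\sum_{i\in P}\ \sum_{j,p,q}\big(\mathbf 1_{\lambda_i+\lambda_j>0}-\tfrac23\big)T_{ijpq}\,{:}\psi^i\psi^j\psi^p\psi^q{:} .$$
The product $T_{ijpq}\,{:}\psi^i\psi^j\psi^p\psi^q{:}$ vanishes unless the four indices are distinct and their $\lambda$'s add up to zero. By the symmetries of $T$, it depends only on the splitting $ij\,|\,pq$ of the four indices into two unordered pairs.

Let $d\in\{1,2,3\}$ be the number of these indices that lie in $P$. Let $d'$ be the number that lie in $P$ and belong to a pair with positive $\lambda$-sum. Each index comes first in two of the eight orderings that represent a splitting. So the total coefficient of the splitting in $Q$ is
$$d'-\tfrac23d.$$

- If $d=3$, then $d'=2$ and the coefficient is **zero**.
- If $d=1$, the term lowers $N$ by $2$. These terms form $D'$.
- If $d=2$, label the indices so that $1,2\in P$ and $3,4\notin P$. The splitting $12|34$ has coefficient $\frac23$. Each of $13|42$ and $14|23$ has coefficient $-\frac13$, with an extra $-1$ when its two pairs have $\lambda$-sum zero.

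In the last case, set the extra terms aside. By (4) and the vanishing of the cyclic sum of $S$, the coefficient of $\psi^1\psi^2\psi^3\psi^4$ is
$$\tfrac13(2T_{1234}-T_{1342}-T_{1423})=S_{1234}.$$
These terms add up to
$$\tfrac14\sum_{i,j,p,q\in P}S_{ij\bar q\bar p}\,\psi^i\psi^j\psi_q\psi_p=\tfrac14\sum_{n\in\mathbb Z}{:}E_{-n}E_n{:}=\tfrac14N^2+\tfrac12\sum_{n>0}E_n^*E_n-\tfrac12\sum_{i\in P}(r_i+\epsilon_i)N_i.$$
For the last equality, note that $E_{-n}E_n={:}E_{-n}E_n{:}+\sum_{i:\ i,\,i-n\in P}N_i$, and that for $i\in P$ exactly $r_i+\epsilon_i-\frac12$ integers $n>0$ satisfy $i-n\in P$.

By (9), the extra terms come only from splittings $i\bar i\,|\,j\bar j$ with distinct $i,j\in P$. They add up to
$$-\tfrac12\sum_{i\ne j}\langle\gamma_i,\gamma_j\rangle N_iN_j=-\tfrac12|\Gamma|^2+\tfrac12\sum_{i\in P}|\gamma_i|^2N_i.$$
The terms linear in the $N_i$ in the last two displays cancel the contribution of $\frac12(r_i+\epsilon_i-|\gamma_i|^2)$ in (11). This proves (14).

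**Step 4: positivity.** Suppose $w\ne0$. Let $w'$ be its nonzero $N$-homogeneous component with the largest eigenvalue, say $N_0$. All terms of (14) except $D'$ preserve $N$, and $(w',D'w)=0$.

Every weight of $U$ has squared length at most $\frac12$, so $|\Gamma|^2\le\frac12N^2$. The operator $\sum_{n\ne0}x_nE_{-n}$ is skew-adjoint. Hence (14) and Lemma 3 give
$$0=\operatorname{Re}(w',Dw)\ \ge\ (|\tau|-|t|)\,N_0\,\|w'\|^2.$$
Thus $N_0=0$, so $w=g\otimes\Omega$ for some $g\in B$.

Finally, choose $i\in P$ with $i-1\notin P$. Every cubic monomial in (11) has $\lambda_j+\lambda_p+\lambda_q<0$, so it kills $\Omega$. Therefore
$$0=\widetilde G_iw=\sum_{n>0}x_ng\otimes\psi_{i-n}\Omega.$$
The vectors $\psi_{i-n}\Omega$, $n>0$, are linearly independent. So $x_ng=0$ for all $n>0$, and $g$ is constant. ∎

## 4. Proof of Theorem 1(ii)

Let $v$ generate a highest weight module of weight $(\nu,\ell)$. For $Z\in\mathcal A$, let $\omega_{\nu,\ell}(Z)$ be the coefficient of $v$ in the weight decomposition of $Zv$. It does not depend on the module, since it can be computed in the quotient $L(\nu,\ell)$.

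The module $L(\nu,\ell)$ is unitary if and only if $\omega_{\nu,\ell}(Z^*Z)\ge0$ for all $Z$. Indeed, under this condition $\omega_{\nu,\ell}(Z^*Z')$ is a semidefinite Hermitian form on $\mathcal A$. It descends to an invariant form on $L(\nu,\ell)$, whose radical is a proper submodule and hence zero. The converse follows from the orthogonality of weight spaces.

Assume (H). By (7),
$$\omega_{\nu,\ell(t)}(Z^*Z)=(Z_{-\bar t}\,v_0,\ Z_tv_0).\tag{15}$$
By (6), it suffices to show that this is nonnegative for imaginary $t$ and for real $t$ with $|t|\le|\tau|$. For imaginary $t$ it equals $\|Z_tv_0\|^2$. This finishes the proof if $\tau=0$.

Let $t$ be real with $|t|<|\tau|$. Then $\mathcal F_t$ is irreducible. Otherwise it has a nonzero proper submodule, necessarily graded. By (7), the orthogonal complement is a nonzero submodule of $\mathcal F_{-t}$. Both contain $v_*$ by Proposition 4, which is absurd.

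Since $\ell(t)=\ell(-t)$, there is a unique isomorphism $I_t:\mathcal F_t\to\mathcal F_{-t}$ fixing $v_0$. It preserves degrees and weights. By (7), its adjoint is another such isomorphism, so $I_t^*=I_t$.

In each degree, $I_t$ is continuous in $t$. To see this, choose a basis of vectors of the form $Z_tv_0$ at a given value of $t$. They remain a basis for nearby values, and $I_tZ_tv_0=Z_{-t}v_0$.

Thus, in each degree, $I_t$ is a continuous family of invertible Hermitian matrices with $I_0=1$. It is therefore positive definite, and (15) equals $(I_tZ_tv_0,Z_tv_0)\ge0$. For real $t$ the right side of (15) is a polynomial in $t$, so it is also nonnegative at $t=\pm\tau$. ∎

## 5. Necessity, extremal weights and the vacuum module

Choose $o=(b,\frac12)$ with $\gamma_b=-\xi$, and put $v_1=\psi^ov_0$. For any dominant integral $\nu$, without assuming (H), formula (5) gives in $\mathcal F_t$
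$$G_{\bar o}v_0=(t-\tau)v_1,\qquad G_iv_1=\delta_{i,o}\,(t+\tau)v_0\quad(r_i>0).\tag{16}$$
Indeed, the terms containing $x_n$ and the cubic terms vanish for reasons of degree. Among the currents only zero modes contribute. They have weights of the form $\xi+\gamma$, with $\gamma$ a weight of $U$, so they kill $v_\nu$ unless they lie in $\mathfrak h$. Those in $\mathfrak h$ contribute $\langle\nu,\xi\rangle$ to the first coefficient and $-\delta_{i,o}\langle\nu,\xi\rangle$ to the second.

**Proof of Theorem 1(i).** Let $v$ be a unit highest weight vector of the unitary module $L(\nu,\ell)$. It generates a unitary, hence integrable, $\hat{\mathfrak k}$-module. So $M_s\in\mathbb Z_{\ge0}$ and $\nu(\theta_s^\vee)\le M_s$. In particular $\kappa>0$.

Choose $t$ with $\ell(t)=\ell$. By (16) and (6),
$$\|G_{\bar o}v\|^2=-\omega_{\nu,\ell}(G_oG_{\bar o})=\tau^2-t^2=\kappa\,(\ell-A(\nu)).$$
Hence $\ell\ge A(\nu)$. If the inequality is strict, then $G_{\bar o}v$ is a nonzero $\hat{\mathfrak k}$-highest weight vector of weight $\nu+\xi$. Integrability gives $(\nu+\xi)(\theta_s^\vee)\le M_s$ for all $s$, so $\nu$ is not extremal. ∎

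**Proof of Theorem 2.** Rename the given weight $\nu+\xi$. Then $\nu$ is dominant integral and satisfies (H). Let $t$ be real or imaginary with $t^2<\tau^2$. By Theorem 1(ii), (7) and (16),
$$0\le\omega_{\nu,\ell(t)}\big((ZG_{\bar o})^*ZG_{\bar o}\big)=(\tau^2-t^2)\,\big(v_1,(Z^*Z)_tv_1\big).$$
Divide by $\tau^2-t^2$ and let $t\to-\tau$, along the imaginary axis if $\tau=0$. This gives $(v_1,(Z^*Z)_{-\tau}v_1)\ge0$ for all $Z$.

By (16), $v_1$ is a highest weight vector in $\mathcal F_{-\tau}$, of weight $(\nu+\xi,A(\nu)+\frac12)$. So the last inequality says that $L(\nu+\xi,A(\nu)+\frac12)$ is unitary. Since $\nu+\xi$ is extremal, Theorem 1(i) gives $A(\nu)+\frac12=A(\nu+\xi)$. ∎

This argument does not reach extremal weights $\nu$ for which $\nu-\xi$ is not dominant.

**Corollary 5** ([KMP1]). *For $\mathfrak g$ in the table, the simple vertex algebra $W_k^{\min}(\mathfrak g)=L(0,0)$ is unitary if and only if all $M_s\in\mathbb Z_{\ge0}$.*

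*Proof.* Since $A(0)=0$, Theorem 1 gives necessity, and it gives sufficiency when all $M_s+\chi_s\ge0$. In the remaining cases some $M_s=0$, or $\mathfrak g=spo(2|3)$ and $M_1=1$. At these collapsing levels, $W_k^{\min}(\mathfrak g)$ is $\mathbb C$ or a simple affine $sl_2$ vertex algebra of positive integer level [AKMPP, Theorem 3.3 and Proposition 3.4]. Both are unitary. ∎
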